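\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\J}{\mathrm{J}_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Recognisability of $\Aut(\J)$ and $\Sym_{10}$]{Recognisability of $\Aut(\J)$ and $\Sym_{10}$ by their element orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{spectrum} of a finite group is the set of its element orders, and the group is \emph{recognisable} by spectrum if this set determines it up to isomorphism.
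Recognisability has been decided for every symmetric group except $\Sym_{10}$, and for every almost simple group with sporadic socle except $\Aut(\J)$.
We settle both remaining cases: $\Aut(\J)$ is recognisable, whereas infinitely many groups have the spectrum of $\Sym_{10}$.
The main step is to prove that if an extension of a $2$-group by $\Alt_8$ has an element of order $24$, then it has an element of order $16$, $20$, $28$, or $30$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, ``group'' means ``finite group''.

The \emph{spectrum} of a group $G$ is the set $\omega(G)$ of orders of its elements.
One says that $G$ is \emph{recognisable} by spectrum if $\omega(H)=\omega(G)$ forces $H\cong G$, and \emph{unrecognisable} if infinitely many pairwise non-isomorphic groups have spectrum $\omega(G)$.
For simple groups, the recognition problem was recently completed by Grechkoseeva, Staroletov, and Vasil'ev~\cite{GSV}.
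Its history is described in the survey~\cite{survey}.

Beyond the simple groups, two families have been dealt with up to one exception each.
Work culminating in the papers of Gorshkov~\cite{Gor} and Gorshkov and Grishkov~\cite{GG} shows that $\Sym_n$ is unrecognisable for $n\in\{2,3,4,5,6,8\}$ and recognisable for all other $n\neq10$.
Every sporadic simple group other than $\J$ is recognisable, while $\J$ is not; see~\cite{MS,survey}.
Mazurov and Moghaddamfar~\cite{MM} finished the proof that $\Aut(S)$ is recognisable for every sporadic group $S\neq\J$.
They also showed that any other group with the spectrum of $\Aut(\J)$ would be an extension of a $2$-group by $\Alt_8$, but did not decide whether such a group exists.
The cases $\Sym_{10}$ and $\Aut(\J)$ are both left open in~\cite{survey}, and we know of no later solution of either.
They turn out to have opposite answers.

\begin{theorem}\label{thm:main}
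The group $\Aut(\J)$ is recognisable by spectrum, and the group $\Sym_{10}$ is unrecognisable by spectrum.
\end{theorem}

Together with the results just quoted, this closes the problem for both families.

\begin{corollary}
The only almost simple group with sporadic socle that is not recognisable by spectrum is $\J$.
For $n\geq2$, the group $\Sym_n$ is recognisable by spectrum if and only if $n\notin\{2,3,4,5,6,8,10\}$.
\end{corollary}

The assertion about $\Sym_{10}$ needs only a short construction.
Most of the paper is devoted to the following result, in which the $2$-group is arbitrary and the extension need not split.

\begin{theorem}\label{thm:A8}
Let $G$ be an extension of a $2$-group by $\Alt_8$.
If $G$ has no element of order $16$, $20$, $28$, or $30$, then $G$ has no element of order $24$.
\end{theorem}

\begin{remark}
Our starting point is the method that Lee and Popiel~\cite{LP} applied to the unlabelled prime graphs of the sporadic groups.
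They read off element orders from fixed-point spaces on modules, both to imitate a given group by an affine group over a different one and to exclude chief factors.
We do the former for $\Sym_{10}$ and the latter for $\Aut(\J)$.
Five modules for $\Alt_8$ survive the fixed-point test, so we go on to test the commutator maps between chief factors.
The study of such maps through tensor products goes back to Higman~\cite{Hig}; see also~\cite{HP}.
The use of norms to produce elements of large order is in the spirit of Hall and Higman~\cite{HH}.
\end{remark}

\section{Preliminaries}\label{s:prelim}

Modules are finite-dimensional left modules, over $\F_2$ unless we say otherwise.
We write $M^X$ for the fixed-point space of an element or subgroup $X$ on a module $M$.
When a group of odd order acts on a $2$-group, fixed points in quotients lift to fixed points; we use this without comment.

By~\cite{ATLAS}, the spectrum of $\Aut(\J)$ consists of the divisors of $10$, $14$, $15$, and $24$.
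The reduction mentioned in Section~\ref{s:intro} reads as follows.

\begin{theorem}[Mazurov--Moghaddamfar~\cite{MM}]\label{thm:MM}
If $\omega(G)=\omega(\Aut(\J))$, then either $G\cong\Aut(\J)$ or $G$ is an extension of a $2$-group by $\Alt_8$.
\end{theorem}

Put $L=\SL_4(2)\cong\Alt_8$.
Let $V$ be the natural $L$-module, with basis $e_1,\dots,e_4$, and write $E=\Lambda^2V$ and $e_{ij}=e_i\wedge e_j$.
Let $Y$ be the kernel of the exterior product $V\otimes E\to\Lambda^3V\cong V^*$.
This map is split by the comultiplication, because $3$ is odd, and $E$ is self-dual.
Thus
\begin{equation}\label{eq:VE}
V\otimes E\cong V^*\oplus Y\qquad\text{and}\qquad V^*\otimes E\cong V\oplus Y^*.
\end{equation}
The eight simple $L$-modules are listed in Table~\ref{tab:fix}; see~\cite{JLPW}.
Each fixed-point dimension is the average of the Brauer character over the relevant cyclic subgroup.
Set $\mathcal S=\{V,V^*,E,Y,Y^*\}$.

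\begin{table}[ht]
\small
\begin{tabular}{lcccccc}
\toprule
Module & $\F_2$ & $V,V^*$ & $E$ & & $Y,Y^*$ & \\
Dimension & $1$ & $4$ & $6$ & $14$ & $20$ & $64$\\
\midrule
Order $5$ & $1$ & $0$ & $2$ & $2$ & $4$ & $12$\\
Order $7$ & $1$ & $1$ & $0$ & $2$ & $2$ & $10$\\
Order $15$ & $1$ & $0$ & $0$ & $2$ & $0$ & $4$\\
\bottomrule
\end{tabular}
\medskip
\caption{Dimensions of the fixed-point spaces of elements of orders $5$, $7$, and $15$ on the simple $L$-modules.}
\label{tab:fix}
\end{table}

The following notation is fixed for the rest of the paper.
\begin{itemize}
\item $U=\langle e_1,e_2\rangle$ and $W=\langle e_3,e_4\rangle$, so that $\GL(U)\times\GL(W)\leq L$.
\item $x\in\GL(W)$ and $x'\in\GL(U)$ have order $3$, and $s\in\GL(U)$ is the involution fixing $e_1$.
\item $P$ is the stabiliser of $U$, $R=O_2(P)$, and $P_1=R{:}(\langle s\rangle\times\GL(W))$ is the stabiliser of $e_1$ in $P$. We regard $W$ as the $P$-module $V/U$.
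\item $r\in L$ has order $7$ and fixes $e_1$.
\item $h\in L$ fixes $e_1$ and $e_4$, and $he_2=e_2+e_3$, $he_3=e_3+e_1$. Thus $h^2=s$.
\end{itemize}
An element $g\in L$ is \emph{regular} if it is unipotent with a single Jordan block on $V$.
For such $g$, put $\nu_g=1+g+g^2+g^3$.
We write $\nu=\nu_{g_0}$, where $g_0e_1=e_1$ and $g_0e_i=e_i+e_{i-1}$ for $i>1$.
Then $\nu V=\langle e_1\rangle$ and $\nu E=\langle e_{12}\rangle$.
By \emph{duality} we mean twisting by a graph automorphism of $L$ that normalises $P$ and interchanges $\GL(U)$ and $\GL(W)$.
It interchanges $V$ with $V^*$ and $Y$ with $Y^*$, and it preserves regularity.

Our first lemma extracts information from the absence of elements of order $16$.

\begin{lemma}\label{lem:norm}
Let $H$ be a group with no element of order $16$, let $K$ be a normal $2$-subgroup, and let $w\in H$ satisfy $w^4\in K$.
For $a\in K$, put
\[
n_w(a)=(aw)^4w^{-4}=a\cdot waw^{-1}\cdot w^2aw^{-2}\cdot w^3aw^{-3}.
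\]
\begin{itemize}
\item[(i)] The element $w^4$ inverts $n_w(a)$.
\item[(ii)] If $A,B\leq K$ are normal in $H$ and $[A,B]$ is an elementary abelian subgroup of $Z(K)$, then $n_w(a)$ commutes with $n_w(b)$ for all $a\in A$ and $b\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $w$ and $aw$ are $2$-elements, so $w^4$ and $n_w(a)w^4$ have square $1$.
This gives~(i).
For~(ii), note that $n_{bw}(a)=n_w(a)c$ for some $c\in[A,B]$.
By~(i), $(bw)^4$ inverts $n_w(a)c$, and hence inverts $n_w(a)$.
So does $w^4$, and therefore $n_w(b)=(bw)^4w^{-4}$ centralises $n_w(a)$.
\end{proof}

The next two lemmas determine the commutator maps that Lemma~\ref{lem:norm} permits.
The first assertion below is an instance of Smith's theorem~\cite{Smith}.

\begin{lemma}\label{lem:Y}
We have $Y/[Y,R]\cong W$ as $P$-modules.
Let $K$ be a $P_1$-submodule of $Y$ containing $\nu Y$.
If $K$ is $\GL(U)$-invariant or contains $Y^x$, then $K$ contains $[Y,R]$.
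\end{lemma}

\begin{proof}
Grade $M=V\otimes E$ by giving $e_1,e_2$ degree $1$ and $e_3,e_4$ degree $0$.
Let $M_d$ be the sum of the components of degree at least $d$, and put $Y_d=Y\cap M_d$.
Then $[M_d,R]\leq M_{d+1}$.
The space $[M_1,R]$ contains $[U\otimes E,R]=U\otimes(U\wedge V)$, and applying $R$ to $W\otimes(U\wedge W)$ shows that it also contains $W\otimes e_{12}$.
Thus $[M_1,R]=M_2$.
The projection onto $Y$ preserves degrees, so $[Y_1,R]=Y_2$.

The natural map $M\to(V/U)\otimes(E/\langle e_{12}\rangle)$ has kernel $M_2\oplus(U\otimes e_{34})$, and the exterior product maps $U\otimes e_{34}$ isomorphically onto the component of $\Lambda^3V$ of degree $1$.
Hence
\[
Y/Y_2\cong W\otimes(E/\langle e_{12}\rangle).
\]
It follows that $[Y,R]=Y_1$ and $Y/Y_1\cong W$.

In $Y/Y_2$, the operator $\nu=(1+g_0^2)(1+g_0)$ sends $e_4\otimes e_{34}$ to $e_3\otimes(e_{14}+e_{23})$.
Identify $Y_1/Y_2$ with $U\otimes(W\otimes W)$, and let $\overline K$ be the image of $K\cap Y_1$ in it.
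Then $\overline K$ contains
\[
\xi=e_1\otimes(e_3\otimes e_4)+e_2\otimes(e_3\otimes e_3)\quad\text{and}\quad(1+s)\xi=e_1\otimes(e_3\otimes e_3).
\]
If $K$ is $\GL(U)$-invariant, then $\overline K$ contains $u\otimes(w\otimes w)$ for all $u\in U$ and $w\in W$.
It then contains $U\otimes(e_3\otimes e_4)$, so $\overline K=Y_1/Y_2$.
Suppose instead that $K\geq Y^x$.
The $\GL(W)$-module $(W\otimes W)/(W\otimes W)^x$ is simple and is generated by $e_3\otimes e_3$.
So $\overline K$ contains $e_1\otimes(W\otimes W)$, then $e_2\otimes(e_3\otimes e_3)$, and again $\overline K=Y_1/Y_2$.
In both cases $(K\cap Y_1)+[Y_1,R]=Y_1$, and $K\geq Y_1$ because $R$ is a $2$-group.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $A,B,C\in\mathcal S$, and let $t\colon A\times B\times C\to\F_2$ be a non-zero $L$-invariant trilinear form such that $t(\nu_gA,\nu_gB,C)=0$ for every regular $g$.
Then $(A,B,C)$ is a permutation of $(V,V,E)$ or $(V^*,V^*,E)$.
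\end{lemma}

\begin{proof}
Invariance gives $t(\nu_ga,\nu_gb,c)=t(\nu_ga,b,\nu_gc)=t(a,\nu_gb,\nu_gc)$, so the hypothesis is symmetric in $A$, $B$, and $C$.
Since $A$ is simple, the bilinear form $t_a=t(a,\cdot,\cdot)$ is non-zero whenever $a\neq0$.

Suppose first that none of the three modules is $E$.
We claim that
\begin{equation}\label{eq:xfixed}
t(A^x,B^x,C)=0=t(A^x,B,C^x).
\end{equation}
By averaging over $\langle x\rangle$, it suffices to show that $t$ vanishes on $A^x\times B^x\times C^x$.
The group $\langle x,x'\rangle$ fixes no non-zero vector of $V$ or $V\otimes E$, hence none of $A$, $B$, or $C$.
So $x'$ is fixed-point-free on $A^x$, $B^x$, and $C^x$.
Three primitive cube roots of unity have product $1$ only if they are equal, so on these spaces
\begin{equation}\label{eq:balanced}
t(x'a,b,c)=t(a,x'b,c)=t(a,b,x'c).
\end{equation}
Let $g$ send $e_1,e_2,e_3,e_4$ to $e_3,e_4,e_1,e_1+e_2$.
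Then $g$ is regular, it interchanges $\langle x\rangle$ and $\langle x'\rangle$, and $g^2$ inverts both.
Take $a\in A^x$, $b\in B^x$, and $c\in C^x$, and put $a_0=(1+g^2)a$ and $b_0=(1+g^2)b$.
Then
\[
0=t(\nu_ga,\nu_gb,c)=t(a_0+ga_0,\,b_0+gb_0,\,c)=t(a_0,b_0,c).
\]
Indeed, in each of the other three terms, one of $x,x'$ fixes two of the arguments, while the third argument has orbit sum $0$ under it.
Now $A^x$ is a sum of $2$-dimensional simple modules for $\langle x',g^2\rangle\cong\Sym_3$, so it is spanned by the vectors $a_0$ and $x'a_0$.
The same holds for $B^x$, and \eqref{eq:xfixed} follows from \eqref{eq:balanced}.

By duality, we may assume that $A\in\{V,Y\}$.
Put $a=e_1$ or $a=e_1\otimes e_{12}$ accordingly.
Then $a$ is fixed by $P_1$, and $a+x'a+x'^2a=0$.
Also $a\in\nu A$; for $Y$, apply the projection onto $Y$ to $a=\nu(e_4\otimes e_{12})$.
The radical $K$ of $t_a$ in $B$ is therefore a proper $P_1$-submodule containing $\nu B$ and $B^x$.
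If $B\in\{V^*,Y^*\}$, then $B/[B,R]\cong U$ by Lemma~\ref{lem:Y} and duality.
This quotient is centralised by $x$, so $K+[B,R]=B$ and $K=B$, a contradiction.
Thus $B\in\{V,Y\}$, and $K\geq[B,R]$ by Lemma~\ref{lem:Y} or because $V^x=[V,R]$.
The same applies to $C$, so $t_a$ is induced by a form on $W\times W$.
As $x'$ centralises $W$, we get $t_a=t_{x'a}=t_{x'^2a}$.
These three forms have sum $0$, so $t_a=0$, a contradiction.

We may now assume that $A=E$.
Put $a=e_{12}$, which spans $\nu_gE$ for every regular $g\in P$.
Let $\overline B$ and $\overline C$ be the quotients of $B$ and $C$ by the radicals of $t_a$.
These are non-zero $P$-modules, dual to each other, and annihilated by $\nu_g$ for every regular $g\in P$.
By Lemma~\ref{lem:Y} and duality, $\overline B\cong W$ if $B\in\{V,Y\}$, and $\overline B\cong U$ if $B\in\{V^*,Y^*\}$.
If $B=E$, then $\overline B$ is a quotient of $E/\langle e_{12}\rangle$, which is uniserial with trivial top and socle $U\otimes W$.
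The same holds for $\overline C$.
Up to duality, either $B=C=E$ or $B,C\in\{V^*,Y^*\}$.

If $B=C=E$, then $\overline B\cong\overline C^*$ has a trivial submodule and so is trivial.
Identifying $\Lambda^4V$ with $\F_2$, we obtain $t_w(b,c)=(w\wedge b)(w\wedge c)$ for $w=e_{12}$, and hence for every decomposable $w$.
This contradicts $t_{e_{12}+e_{13}}=t_{e_{12}}+t_{e_{13}}$.

The case $\{B,C\}=\{V^*,Y^*\}$ is excluded by \eqref{eq:VE}, since $Y$ is not a quotient of $V^*\otimes E$.
Finally, let $B=C=Y^*$, and regard $t_w$ as a map $Y^*\to Y$.
It has rank $2$ for every non-zero decomposable $w$.
The image of $t_{e_{12}}$ is $Y^R$, which therefore equals $\langle e_1,e_2\rangle\otimes e_{12}$.
The image of $t_{e_{13}}$ is then $\langle e_1,e_3\rangle\otimes e_{13}$.
These images meet trivially and $t_{e_{12}}+t_{e_{13}}$ has rank $2$, so the two maps have the same kernel.
That kernel is invariant under two distinct maximal subgroups of $L$, contrary to the simplicity of $Y^*$.
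Hence $B=C=V^*$.
\end{proof}

The last results of this section concern modules all of whose composition factors are $V$ or $E$.
We call these \emph{$\{V,E\}$-modules}.
An example is $V\otimes V$, which has submodules
\[
\langle u\otimes v+v\otimes u:u,v\in V\rangle\cong E\qquad\text{and}\qquad D^2V=\langle v\otimes v:v\in V\rangle,
\]
with respective quotients $S^2V$ and $E$.

\begin{theorem}[Benson~\cite{Ben}]\label{thm:ext}
We have $\Ext^1_L(V,V)=\Ext^1_L(E,E)=0$, and both $\Ext^1_L(V,E)$ and $\Ext^1_L(E,V)$ have dimension $1$.
\end{theorem}

\begin{lemma}\label{lem:serial}
The module $V\otimes V$ is uniserial with factors $E,V,E$.
Every $\{V,E\}$-module is a direct sum of copies of $V$, $E$, $D^2V$, $S^2V$, and $V\otimes V$.
\end{lemma}

\begin{proof}
Let $z$ generate the centre of $\GL_2(4)\leq L$.
Write $V\otimes\F_4=X\oplus X'$, where $z$ has eigenvalue $\varepsilon$ on $X$ and $\varepsilon^2$ on $X'$.
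These are the two $2$-dimensional simple $\F_4\SL_2(4)$-modules.
Taking the $\varepsilon^2$-eigenspace of $z$ over $\F_4$ is an exact functor that sends $V$, $E$, and $V\otimes V$ to $X'$, $\F_4$, and $X\otimes X$.
The module $X\otimes X$ is uniserial with factors $\F_4,X',\F_4$, and the projective cover of $X'$ is uniserial with factors $X',\F_4,X,\F_4,X'$; see~\cite{Alp}.
The first assertion follows.

Suppose that some uniserial $L$-module has factors $V,E,V$.
By Theorem~\ref{thm:ext}, its two subquotients of length $2$ are $D^2V$ and $S^2V$.
These remain non-split under the functor, which therefore produces a uniserial module with factors $X',\F_4,X'$.
This contradicts the structure of the projective cover of $X'$.

The $\{V,E\}$-modules are the modules for a quotient algebra of $\F_2L$.
By Theorem~\ref{thm:ext}, its quiver is an oriented cycle of length $2$.
So it is a Nakayama algebra, and its indecomposable modules are uniserial and determined by top and length~\cite[Chapter~V]{ASS}.
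Their factors alternate, and the previous paragraph leaves only the five listed modules.
\end{proof}

For a $\{V,E\}$-module $M$, let $M_V$ be the smallest submodule such that $V$ is not a composition factor of $M/M_V$.
By Lemma~\ref{lem:serial}, $M_V$ is a direct sum of copies of $V$ and $D^2V$, so $\rad M_V$ is a direct sum of copies of $E$.
Define
\[
T(M)=M^r+\nu(\rad M_V)\leq M_V.
\]
Every homomorphism $M\to M'$ maps $T(M)$ into $T(M')$.

\begin{lemma}\label{lem:T}
If $M$ is a $\{V,E\}$-module, then $T(M)$ contains both
\begin{itemize}
\item[(i)] $(1+s)M^x$, and
\item[(ii)] $M^{\langle x,x'\rangle}\cap\bigl(M^h+(1+s)M\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $M$ is one of the five modules in Lemma~\ref{lem:serial}.
Since
\[
T(D^2V)=T(V\otimes V)=\langle e_1\otimes e_1,\ e_1\otimes e_2+e_2\otimes e_1\rangle,
\]
the assertions for $D^2V$ follow from those for $V\otimes V$.
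We have $(V\otimes V)^x=(U\otimes U)\oplus(W\otimes W)^x$.
The map $1+s$ sends the first summand onto $T(V\otimes V)$ and kills the second.
This proves~(i) for $V\otimes V$ and $D^2V$, and hence for their quotients.

Let $m$ lie in the space in~(ii).
If $M=V$, then $m=0$.
If $M=E$, then $m=0$ because $E^{\langle x,x'\rangle}=\langle e_{12},e_{34}\rangle$ and $E^h=(1+s)E=\langle e_{13},e_{14}\rangle$.
If $M=S^2V$, then $m$ maps to $0$ in $E$, so it lies in $V^{\langle x,x'\rangle}=0$.
If $M=V\otimes V$, then $m$ maps to $0$ in $S^2V$, so it is a combination of $e_1\otimes e_2+e_2\otimes e_1$ and $e_3\otimes e_4+e_4\otimes e_3$.
The coefficient of $e_3\otimes e_4$ vanishes on $(1+s)M\leq e_1\otimes V+V\otimes e_1$.
It also vanishes on $M^h$, since the fixed-point space of $h$ on the summand $\langle e_1,e_2,e_3\rangle\otimes e_4$ is $\langle e_1\otimes e_4\rangle$.
Hence $m\in T(M)$.
\end{proof}

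\section{Proof of Theorem~\ref{thm:main} --- The symmetric group}\label{s:sym}

For $k\geq1$, let $H_k=\F_3^k{:}\Sym_9$, where even permutations act trivially and odd permutations act as $-1$.
We show that $\omega(H_k)=\omega(\Sym_{10})$.
Listing cycle types gives
\begin{align*}
\omega(\Alt_9)&=\{1,2,3,4,5,6,7,9,10,12,15\},\\
\omega(\Sym_9)&=\omega(\Alt_9)\cup\{8,14,20\},\\
\omega(\Sym_{10})&=\omega(\Sym_9)\cup\{21,30\}.
\end{align*}
Let $0\neq v\in\F_3^k$ and $\sigma\in\Sym_9$.
If $\sigma$ is odd, then $(v\sigma)^2=\sigma^2$, so $v\sigma$ has the same order as $\sigma$.
If $\sigma$ is even, then the order of $v\sigma$ is the least common multiple of $3$ and the order of $\sigma$.
The values that arise in this way are $3$, $6$, $9$, $12$, $15$, $21$, and $30$.
Thus $\omega(H_k)=\omega(\Sym_9)\cup\{21,30\}=\omega(\Sym_{10})$ for every $k$, and $\Sym_{10}$ is unrecognisable.

\section{Proof of Theorem~\ref{thm:main} --- The group $\Aut(\J)$}\label{s:J2}

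The group $\Aut(\J)$ has elements of order $24$ and none of order $16$, $20$, $28$, or $30$.
By Theorem~\ref{thm:MM}, it therefore remains to prove Theorem~\ref{thm:A8}.
From now on we assume:
\begin{equation}\tag{$*$}\label{hyp}
G/N=L\text{ for a $2$-group }N,\quad\text{and}\quad16,20,28,30\notin\omega(G).
\end{equation}
This hypothesis passes to quotients of $G$ by normal subgroups contained in $N$.
The words ``normal'' and ``chief factor'' refer to $G$.
A \emph{simple quotient} of a normal subgroup $A\leq N$ is a chief factor of the form $A/A_1$.

\begin{lemma}\label{lem:basic}
Every chief factor in $N$ belongs to $\mathcal S$.
If $u\in G$ has order $5$ or $7$, then $C_N(u)$ is elementary abelian.
Every abelian normal subgroup $A\leq N$ is elementary abelian.
\end{lemma}

\begin{proof}
The first two assertions follow from Table~\ref{tab:fix} and the absence of elements of orders $30$, $20$, and $28$.
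If $A^2\neq1$, then by Table~\ref{tab:fix} some $u$ of order $5$ or $7$ has a non-trivial fixed point on $A^2/A^4$.
Lifting it along the squaring map $A\to A^2/A^4$ gives $a\in C_A(u)$ with $a^2\neq1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $A,B\leq N$ be normal subgroups such that $C=[A,B]$ is a minimal normal subgroup, and let $A_0/C_A(B)$ be a chief factor with $A_0\leq A$.
Then $B/C_B(A_0)$ is a chief factor, and $(A_0/C_A(B),\,B/C_B(A_0),\,C)$ is one of
\begin{equation}\label{eq:triples}
\begin{gathered}
(V,V,E),\qquad(V,E,V^*),\qquad(E,V,V^*),\\
(V^*,V^*,E),\qquad(V^*,E,V),\qquad(E,V^*,V).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put $S=A_0/C_A(B)$ and $M=B/C_B(A_0)$.
Since $C\leq Z(N)$, commutation embeds $M$ in $\Hom(S,C)$ as a non-zero $L$-submodule.
Let $t$ be the resulting trilinear form on $S\times M\times C^*$.
If $w\in G$ maps to a regular element $g$, then $n_w$ induces $\nu_g$ on $S$ and $M$.
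So $t(\nu_gS,\nu_gM,C^*)=0$ by Lemma~\ref{lem:norm}(ii).
Lemma~\ref{lem:tri} now shows that $(S,M_0,C)$ appears in \eqref{eq:triples} for every simple submodule $M_0$ of $M$.

It remains to show that $M$ is simple.
By duality, we may assume that $(S,C)$ is $(V,E)$, $(E,V^*)$, or $(V,V^*)$.
In the first two cases, $\Hom(S,C)\cong V\oplus Y^*$ by \eqref{eq:VE}, so $M\cong V$.
In the third, $M$ is a space of bilinear forms on $V$, and $t(\nu V,M,\nu V)=0$ says that they all vanish at $(e_1,e_1)$.
As $L$ is transitive on non-zero vectors, they are all alternating, and $M\cong E$.
\end{proof}

Whenever $A,B\leq N$ are normal and $[A,B]\neq1$, we may apply Lemma~\ref{lem:comm} in a quotient of $G$ in which $[A,B]$ is minimal normal.
This gives a member of \eqref{eq:triples} whose entries are, in order, a chief factor of $A/C_A(B)$, a simple quotient of $B/C_B(A)$, and a simple quotient of $[A,B]$.
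We call it a \emph{triple for $(A,B)$}.

For $S\in\mathcal S$ and a normal subgroup $A\leq N$, let $A_S$ be the smallest normal subgroup contained in $A$ such that $S$ is not a chief factor of $A/A_S$.
Every simple quotient of $A_S$ is isomorphic to $S$, the subgroups $A_S$ generate $A$, and the construction is compatible with quotients of $G$.
Put $Z=N_YN_{Y^*}$.

\begin{lemma}\label{lem:central}
We have $Z\leq Z(N)$ and $[N_V,N_{V^*}]=1$.
\end{lemma}

\begin{proof}
The first assertion holds because neither $Y$ nor $Y^*$ appears in \eqref{eq:triples}.
Suppose that the second fails.
We may assume that $C=[N_V,N_{V^*}]$ is minimal normal.
It is the third entry of a triple with second entry $V$, and of one with second entry $V^*$, so $C\cong E$.

Choose normal subgroups $A=A_{V^*}\leq N_{V^*}$ and $B=B_V\leq N_V$ with $[A,B]=C$ and $|A||B|$ minimal.
Commutation gives a non-degenerate pairing of the $G$-modules $M=A/C_A(B)$ and $M'=B/C_B(A)$ into $C$.
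For $S\in\{E,Y,Y^*\}$, no member of \eqref{eq:triples} ends in $(S,E)$, so $[B,A_S]=1$.
Thus every composition factor of $M$ is $V$ or $V^*$.
Let $M_1=A_1/C_A(B)$ be a maximal submodule of $M$.
Then $M/M_1\cong V^*$, and $(A_1)_{V^*}$ centralises $B$ by minimality.
So all composition factors of $M_1$ are $V$.
Similarly, $M'$ has a submodule $M_1'=B_1/C_B(A)$ with quotient $V$, all of whose composition factors are $V^*$.

No member of \eqref{eq:triples} begins with $(V,V^*)$, so $[A_1,B_1]=1$.
Hence $M_1$ embeds in $\Hom(M'/M_1',C)\cong V\oplus Y^*$.
If $M_1=0$, then Lemma~\ref{lem:comm} gives $M'\cong V^*$, which is false.
So $M_1\cong V$, and its pairing with $M'/M_1'\cong V$ is the exterior product.
Similarly, $M_1'\cong V^*$, and it pairs with $M/M_1$ by the exterior product into $\Lambda^2V^*\cong E$.

Choose vector space complements to $M_1$ and $M_1'$.
They give $1$-cocycles $\zeta$ and $\zeta'$ of $G$, with values in $\Hom(V^*,V)\cong V\otimes V$ and $\Hom(V,V^*)\cong V^*\otimes V^*$ respectively.
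The class $[\zeta]$ is non-zero, since $V$ is not a quotient of $A$.
Let $\mu\colon V^*\times V\to E$ be the restriction of the pairing to the two complements.
Equivariance of the pairing says that
\[
(\gamma\mu+\mu)(f,v)=\zeta_\gamma(f)\wedge v+f\wedge\zeta'_\gamma(v)\qquad(\gamma\in G,\ f\in V^*,\ v\in V).
\]
View both sides as functions of $v$, and apply the projection $\Hom(V,E)\to V$ from \eqref{eq:VE}, which sends the map $v\mapsto u\wedge v$ to $u$.
This yields $[\zeta]=\theta_*[\zeta']$ for some $L$-homomorphism $\theta\colon V^*\otimes V^*\to V\otimes V$.
Symmetrically, $[\zeta']=\theta'_*[\zeta]$ for some $L$-homomorphism $\theta'$ in the opposite direction.
By Lemma~\ref{lem:serial} and duality, the two modules are uniserial with factors $E,V,E$ and $E,V^*,E$.
So the image of $\theta'$ lies in the socle, which $\theta$ annihilates.
Therefore $[\zeta]=(\theta\theta')_*[\zeta]=0$, a contradiction.
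\end{proof}

Now let $\hat x\in G$ have order $3$, and let $y$ be a $2$-element of $C_G(\hat x)$.
We must show that $y^4=1$.
The group $L$ has two classes of elements of order $3$, distinguished by their fixed-point spaces on $V$.

\subsection{The case $V^{\hat x}=0$}
Here $\hat x$ maps to a $3$-cycle of $\Alt_8$.
Put $K=C_N(\hat x)$ and $H=N_G(\langle\hat x\rangle)$.
By the Frattini argument, $C_G(\hat x)/K\cong3\times\Alt_5$ and $H/K\langle\hat x\rangle\cong\Sym_5$.
In particular, $y^2\in K$, so it suffices to show that $K$ is elementary abelian.

As a module for $\Alt_8$, $E$ is the non-trivial composition factor of the permutation module of degree $8$.
So $O=E^{\hat x}$ is the even-weight submodule of the permutation module $\F_2^5$ for $\Sym_5$.
It is spanned by $v_1,\dots,v_5$, where $v_i$ has its only zero in position $i$, and $\sum_iv_i=0$.
Every $H$-chief factor of $K/(K\cap Z)$ is isomorphic to $O$.
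Choose a $2$-element $w\in H$ inducing $(1\,2\,3\,4)$.
Then $w^4\in K$, and $1+w+w^2+w^3$ has image $\langle v_5\rangle$ on $O$.

Suppose that $K$ is non-abelian, and pass to a quotient of $H$ in which $C=[K,K]$ is minimal normal.
Choose $H$-submodules $A,B$ of $K/Z(K)$ that are minimal subject to having non-trivial commutator.
On simple quotients of $A$ and $B$, commutation induces a non-zero $\Sym_5$-equivariant bilinear map $\beta\colon O\times O\to C$.
By Lemma~\ref{lem:norm}(ii), $\beta(v_i,v_i)=0$ for all $i$.
So $\beta(v_1,v_2)\neq0$, and this vector is fixed by $(3\,4\,5)$.
The module $C$ is non-trivial because $30\notin\omega(G)$, and $O$ is the only non-trivial simple $\F_2\Sym_5$-module on which a $3$-cycle has non-zero fixed vectors.
Hence $C\cong O$, and there are $\lambda,\mu\in\F_2$ with $\beta(v_i,v_j)=\lambda v_i+\mu v_j$ for all $i\neq j$.
Now
\[
0=\textstyle\sum_j\beta(v_1,v_j)=\mu v_1\qquad\text{and}\qquad0=\sum_i\beta(v_i,v_1)=\lambda v_1,
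\]
so $\beta=0$, a contradiction.

Thus $K$ is abelian, and Lemma~\ref{lem:norm}(i) gives $n_w(a)^2=1$ for all $a\in K$.
So $n_w$ is trivial on $K^2$, and $O$ is not an $H$-chief factor of $K^2$.
On the other hand, $Z$ is elementary abelian by Lemmas~\ref{lem:basic} and~\ref{lem:central}, so $K^2$ is a homomorphic image of $K/(K\cap Z)$.
Hence $K^2=1$.

\subsection{The case $V^{\hat x}\neq0$}
Since $C_L(x)=\GL(U)\times\langle x\rangle$, we may choose the basis of $V$ so that $\hat x$ maps to $x$ and $y$ maps into $\langle s\rangle$.
We first locate $y^2$ when only two kinds of chief factor occur.

\begin{lemma}\label{lem:VE}
Suppose that every chief factor in $N$ is $V$ or $E$.
Then there are a normal subgroup $F$ with $[N,N]\leq F\leq N_V\cap Z(N)$, and an element $\hat r\in G$ of order $7$ mapping to $r$, such that
\begin{itemize}
\item[(i)] $F$ is a direct sum of copies of $E$, and $N_V/F$ is a direct sum of copies of $V$;
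\item[(ii)] $y^2\in C_{N_V}(\hat r)\cdot\nu F$.
\end{itemize}
\end{lemma}

\begin{proof}
The only available triple in \eqref{eq:triples} is $(V,V,E)$.
So $N_E\leq Z(N)$, and $N/N_E$ is abelian.
By Lemma~\ref{lem:basic} and Theorem~\ref{thm:ext}, $M_0=Z(N)$ is elementary abelian and $N/N_E$ is a direct sum of modules $M_i/N_E\cong V$ with $1\leq i\leq k$.

Each $v\in V$ is fixed by an element of $G$ of order $7$.
The centraliser of that element in $N$ is elementary abelian and contains a lift of $v$ to each of $M_1,\dots,M_k$.
It follows that each $M_i$ is elementary abelian, and that the commutator map $V\times V\to N_E$ between $M_i$ and $M_j$ is alternating.
Hence, for $i,j\geq1$,
\begin{equation}\label{eq:wedge}
\text{$[M_i,M_j]$ is trivial, or is a copy of $E$ with commutator map $(u,v)\mapsto u\wedge v$.}
\end{equation}

Let $G_1$ be a minimal subgroup with $G_1N=G$.
We claim that $G_1\cap N\leq Z(N)$.
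Suppose that $n\in G_1\cap N$ does not centralise $M_i$.
The $G_1$-module $M_i$ is an extension of $V$ by $N_E$.
It determines a $1$-cocycle $G_1\to\Hom(V,N_E)$, whose value at $n$ is commutation with $n$.
By Lemma~\ref{lem:serial}, every indecomposable summand of $N_E$ with socle $E$ embeds in $V\otimes V$.
By \eqref{eq:wedge}, we may therefore compose with a homomorphism $N_E\to V\otimes V$ so that the value at $n$ becomes $u\mapsto u\otimes v+v\otimes u$ for some $v\neq0$.
The contraction
\[
\Hom(V,V\otimes V)\to V,\qquad\varphi\mapsto\textstyle\sum_j(e_j^*\otimes1)\varphi(e_j),
\]
is an $L$-homomorphism and sends this value to $4v+v=v$.
We obtain a $1$-cocycle $\eta\colon G_1\to V$ with $\eta(G_1\cap N)=V$.
Then $\eta^{-1}(0)$ is a proper subgroup of $G_1$ that supplements $N$.
This contradiction proves the claim.

Put $G_2=G_1M_0$.
After conjugating $G_2$ by an element of $N$, we may assume that $\hat x\in G_2$.
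Choose $\hat r\in G_2$ of order $7$ mapping to $r$.
Now $G_2/M_0=L$ acts on $N$, and this makes each of $M_0,\dots,M_k$ a $\{V,E\}$-module.
The group $N/N_V$ is abelian because $N=N_VN_E$, so $N_V=[N,N]\prod_i(M_i)_V$.
Set
\[
F=[N,N]\textstyle\prod_{i=0}^k\rad\bigl((M_i)_V\bigr)\leq N_E.
\]
Then (i) follows from \eqref{eq:wedge} and Lemma~\ref{lem:serial}.
Moreover, $T=C_{N_V}(\hat r)\cdot\nu F$ is a subgroup containing every $T(M_i)$.

Take a Sylow $3$-subgroup of $G_2$ that contains $\hat x$ and maps onto $\langle x,x'\rangle$.
By the Frattini argument, it is normalised by some $\hat s\in G_2$ mapping to $s$.
Then $\hat s$ centralises $\hat x$, and $\hat s^2\in M_0^{\langle x,x'\rangle}$.
Let $\hat h\in G_2$ map to $h$, and write $\hat s=m\hat h^2$ with $m\in M_0$.
In additive notation, $\hat s^2=(1+s)m+\hat h^4$, and $\hat h^4\in M_0^h$.
So $\hat s^2\in T$ by Lemma~\ref{lem:T}(ii).

Finally, $K=C_N(\hat x)$ is the product of the elementary abelian groups $M_i^x$.
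Since $V^x=U$ and $U\wedge U=\nu E$, \eqref{eq:wedge} gives $[K,K]\leq\nu F$.
If $y\in N$, then $y^2\in[K,K]\leq T$.
Otherwise $y=m_0\cdots m_k\hat s$ with $m_i\in M_i^x$.
Modulo $[K,K]$, the element $y^2$ is then the product of $\hat s^2$ and the elements $(1+s)m_i$.
So $y^2\in T$ by Lemma~\ref{lem:T}(i).
\end{proof}

We return to an arbitrary group satisfying \eqref{hyp}.
Lemma~\ref{lem:VE} applies to $G/N_{V^*}Z$.
The image of $N_V$ in this quotient is $N_V/D$, where $D=N_V\cap N_{V^*}Z$, and $D\leq Z(N_V)$ by Lemma~\ref{lem:central}.
Let $F/D$ be the subgroup given by Lemma~\ref{lem:VE}, and lift $\hat r$ to an element of order $7$ in $G$.
Then
\[
y^2\in cq\,N_{V^*}Z\quad\text{for some }c\in C_{N_V}(\hat r)\text{ and }q\in F\text{ with }qD\in\nu(F/D).
\]

We claim that $(cq)^2=1$.
A triple for $(F,F)$ would begin with $(E,E)$, so $F$ is abelian.
By Lemma~\ref{lem:basic}, $F$ is elementary abelian and $c^2=1$.
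Commutation induces a bilinear map $N_V/F\times F/D\to D$.
The group $N$ centralises both $N_V/F$ and $F/D$, so it centralises $[N_V,F]$.
By Lemma~\ref{lem:norm}(ii), this map therefore vanishes on $\nu(N_V/F)\times\nu(F/D)$.
Since $N_V/F$ is a direct sum of copies of $V$ and $V^r=\nu V$, we have $cF\in\nu(N_V/F)$.
So $c$ commutes with $q$, which proves the claim.

We have shown that $y^2=abz$ with $a\in N_V$, $b\in N_{V^*}$, $z\in Z$, and $a^2=1$.
This conclusion does not refer to the basis of $V$, and duality preserves the condition $V^{\hat x}\neq0$.
So we also have $y^2\in b'N_VZ$ for some $b'\in N_{V^*}$ with $b'^2=1$.
Then $b$ and $b'$ differ by an element of $N_{V^*}\cap N_VZ$.
By Lemmas~\ref{lem:central} and~\ref{lem:basic}, this subgroup is central in $N_{V^*}$ and elementary abelian, so $b^2=1$.
The elements $a$, $b$, and $z$ commute pairwise by Lemma~\ref{lem:central}, and hence
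\[
y^4=a^2b^2z^2=1.
\]
This proves Theorem~\ref{thm:A8}, and with it Theorem~\ref{thm:main}.

\end{document}
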